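\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hol}{hol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The laminations of a crystal at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Knibbeler, Mramor and Rink proved that the laminations with a given irrational rotation vector of a weakly coupled crystal in a Morse potential form a simplex. We study this space without assuming weak coupling or nondegeneracy. For every monotone recurrence relation it is a compact absolute retract, hence contractible, unless it is empty. For a variational model with a phonon gap it is a polyhedron, its dimension is one less than the largest number of holes of a lamination, and it does not change as long as the gap stays open. Near the anti-continuum limit we compute it, up to isometry, for every nonconstant analytic potential and every nonresonant interaction. Examples show that it need not be a ball, and that it can have infinite dimension even for a Morse potential with a single well.
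\end{abstract}

\section{Introduction}
This paper describes the space of all laminations of solutions of a monotone recurrence relation
\begin{equation}\label{model}
E_i(x):=V'(x_i)+\eps R_i(x)=0\quad\mbox{for } i\in\Z^d \mbox{ and } x_i\in\R .
\end{equation}
The unknown $x:\Z^d\to\R$ is a configuration of particles, the background potential $V$ is $C^2$ and one-periodic, and $\eps>0$ is the strength of a ferromagnetic interaction. Our conditions on the interaction are given in Section \ref{setting}. They hold for the \emph{variational} models $R_i=\sum_j\p_iS_j$ of Aubry--Mather theory, but they also allow interactions of infinite range and forces that have no potential.

\begin{definition}
Let $\Gamma\subset\R^{\Z^d}$ be nonempty, totally ordered, closed under pointwise convergence and invariant under the translations $(\tau_{k,l}x)_i=x_{i+k}+l$, where $k\in\Z^d$ and $l\in\Z$. Assume that no proper subset has these properties. We call $\Gamma$ a \emph{foliation} if it is connected and a \emph{lamination} otherwise. A \emph{hole} of $\Gamma$ is a translation orbit of pairs of consecutive elements. The number of holes is denoted $\hol(\Gamma)$.
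\end{definition}

Throughout, we fix $\omega\in\R^d\setminus\Q^d$. We write $\cL_\eps$ for the set of laminations and foliations that consist of solutions of (\ref{model}) with rotation vector $\omega$, that is, with $x_{ni}/n\to\omega\cdot i$. Including foliations is a mere convenience: if there is one, it is the only element of $\cL_\eps$.

An element of $\cL_\eps$ is determined by the distribution $\mu$ of its particles modulo one, and weak convergence of these measures defines the \emph{vague topology} on $\cL_\eps$. We shall also use the \emph{discrepancy metric}
\[
\dist(\mu,\nu):=\sup\{\,|\mu(J)-\nu(J)|\ :\ J\subset\R/\Z\mbox{ a half-open arc}\,\}.
\]
The simplex $\Delta_{m-1}=\{p\in\R^m : p_j\ge0,\ \sum p_j=1\}$ inherits this metric if we view $p$ as a measure on $m$ cyclically ordered points. By a \emph{polyhedron} we mean a finite union of compact convex polytopes in such a simplex.

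The case $\eps=0$ is the anti-continuum limit of Aubry and Abramovici \cite{AA}. Knibbeler, Mramor and Rink \cite[Theorem 1.2]{KMR} proved that $\cL_\eps$ is homeomorphic to $\Delta_{N-1}$ if the model is variational and of finite range, $V$ is a Morse function with $N$ local minima per period, and $\eps$ is small. For twist maps this is due to Baesens and MacKay \cite{BM}.

Our main result describes $\cL_\eps$ beyond these hypotheses. It uses three notions. We call $V$ \emph{tame} if it has finitely many critical points per period and $|V''/V'|\to\infty$ at each of them. All Morse functions and all nonconstant analytic functions are tame. A \emph{phonon gap} is a uniform positive lower bound for the Hessian of the action along all elements of $\cL_\eps$ (Definition \ref{gapdef}). \emph{Nonresonance} means that certain forces at the degenerate critical points of $V$ do not vanish (Definition \ref{nonres}). It holds for an open and dense set of interactions of any given finite range.

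\begin{theorem}\label{main}
Assume that the interaction satisfies conditions {\bf A}--{\bf C} of Section \ref{setting}.
\begin{itemize}
\item[1)] For every $V$ and every $\eps>0$, the space $\cL_\eps$ is either empty or a compact absolute retract, and hence contractible. It is nonempty if the model is variational. The discrepancy metric induces the vague topology on $\cL_\eps$ and makes it a geodesic space. The laminations with at most $n$ holes form a subset of topological dimension at most $n-1$.
\item[2)] Let the model be variational, with a phonon gap on a compact interval $I\subset(0,\infty)$, which may be a point. Then the spaces $\cL_\eps$, $\eps\in I$, are all isometric to one contractible polyhedron, and
\[
\dim\cL_\eps=\max_{\Gamma\in\cL_\eps}\hol(\Gamma)-1 .
\]
\item[3)] Let $V$ be tame, with $M$ critical points per period, and let the interaction be nonresonant. Then for all small $\eps>0$ the space $\cL_\eps$ consists of laminations and is isometric to the explicit polyhedron $P\subset\Delta_{M-1}$ of Definition \ref{Pdef}. If $V$ is Morse with $N$ local minima per period, then nonresonance is automatic and $P=\Delta_{N-1}$.
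\end{itemize}
\end{theorem}

The last sentence contains the theorem of \cite{KMR}. It also turns the homeomorphism into an isometry, and removes the assumptions of finite range and variational structure. Parts 2) and 3) together replace the smallness of $\eps$ by a spectral condition.

\begin{corollary}\label{cor}
Let the model be variational and let $V$ be Morse with $N$ local minima per period. Let $\eps_*$ be the supremum of the $\eps'$ for which there is a phonon gap on $(0,\eps']$. Then $\eps_*>0$, and $\cL_\eps$ is isometric to $\Delta_{N-1}$ for all $0<\eps<\eps_*$.
\end{corollary}

Three examples with $d=1$ and harmonic interaction mark the limits of these results. In the first, $V$ is a trigonometric polynomial and $P$ is a triangle with a segment attached, so $\cL_\eps$ need not be a ball. The second shows that part 3) fails without nonresonance. We give no formula for $\cL_\eps$ in the resonant case. In the third, $V$ is a smooth Morse function with one well and $\cL_{1/10}$ has infinite dimension. Thus part 2) and Corollary \ref{cor} fail without the phonon gap.

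To our knowledge, \cite{KMR} is the most general classification of laminations to date. Away from the anti-continuum limit, Bangert \cite{Bangert} showed that the lamination of global minimizers is unique, and Baesens and MacKay \cite{BM,BM2} studied bifurcations of cantori in particular families of maps. Mather \cite{Mather} found discs of Denjoy minimal sets that are ordered in a finite cover of the annulus; see \cite{WQ} and \cite{Boyland} for related results on recurrence relations and circle maps. Solutions near degenerate anti-integrable limits were constructed by Figueras and Str\"angberg \cite{FS}, and in almost periodic media by Du and Su \cite{DS}. These last works prove existence and do not classify the ordered solutions.

The proof in \cite{KMR} continues solutions from $\eps=0$ and then shows, by an energy argument, that they remain ordered. Continuation is not available in general, since a lamination of a smooth model need not be uniformly hyperbolic \cite{Wang}. We work instead with monotone hull functions, as in \cite{SL}, and with sub- and supersolutions, as in \cite{Angenent}, so that order is never lost. The main observation is that shifting a hull function amounts to adding a constant to the distribution function of its measure. Order-preserving maps that commute with the addition of constants are nonexpansive \cite{CT}, and their fixed point sets are nonexpansive retracts. The latter principle is developed in finite dimensions by Akian, Gaubert and Vannucci \cite{AGV}, and Theorem \ref{retract} adapts it to our setting.

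Section \ref{setting} states the assumptions and Section \ref{hullsec} sets up the tools. Sections \ref{globalsec}, \ref{gapsec} and \ref{limitsec} treat arbitrary coupling, phonon gaps and the anti-continuum limit, and Section \ref{proofsec} assembles the proof of Theorem \ref{main}. Appendix \ref{existapp} proves a standard existence result under our hypotheses. Appendix \ref{exapp} contains the examples.

\section{Monotone recurrence relations}\label{setting}
We write $\|i\|=\sum_k|i_k|$, and $x\le y$ if $x_i\le y_i$ for all $i$. We assume that $R_i(x)=R(\tau_{i,0}x)$ for a single function $R$, defined at least on all configurations with $\sup_i|x_i-\omega\cdot i|<\infty$. Our conditions only concern the set
\[
\X:=\{x : |x_i-x_0-\omega\cdot i|\le1\mbox{ for all } i\in\Z^d\}.
\]
\begin{itemize}
\item[{\bf A.}] There are $c_k\ge0$ with $0<L:=\sum_k c_k<\infty$ such that $|R(x)-R(y)|\le\sum_kc_k|x_k-y_k|$ for $x,y\in\X$.
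\item[{\bf B.}] $R(x+1)=R(x)$ for $x\in\X$.
\item[{\bf C.}] If $x,y\in\X$, $x\le y$ and $x_0=y_0$, then $R(x)\ge R(y)$. The inequality is strict if $x_k<y_k$ for some $k$ with $\|k\|=1$.
\end{itemize}
Note that $|x_k-y_k|\le|x_0-y_0|+2$ on $\X$. Hence $R$ is continuous on $\X$ for pointwise convergence, and $C:=\sup_\X|R|$ is finite. Moreover,
\begin{equation}\label{onesided}
R(y)\le R(x)+L(y_0-x_0)\quad\mbox{for } x\le y \mbox{ in } \X .
\end{equation}
Indeed, put $t=y_0-x_0$ and $z=\max\{x,y-t\}\in\X$. Then $R(z)\le R(x)$ by {\bf C}, and $R(y)\le R(z)+Lt$ by {\bf A}.

We call the model \emph{variational} if it satisfies the hypotheses of \cite{KMR}. This means that $R=\sum_j\p_0S_j$ with $S_j=S_0\circ\tau_{j,0}$, where $S_0$ is a $C^2$ function of finitely many coordinates, $S_0(x+1)=S_0(x)$, $\p_{i,k}S_j\le0$ for $i\ne k$, and $\p_{i,k}S_i<0$ for $\|i-k\|=1$. Such a model satisfies {\bf A}--{\bf C}, because $\X$ is convex and compact modulo $x\mapsto x+1$. We call $R$ \emph{elastic} if $R(x+t)=R(x)$ for all real $t$.

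\begin{example}
Let $w_k\ge0$, with $w_k>0$ for $\|k\|=1$ and $\sum_kw_k\|k\|<\infty$, and let $f\in\R$. Then $R(x)=\sum_kw_k(x_0-x_k)-f$ is elastic and satisfies {\bf A}--{\bf C}. The weights need not be symmetric or finitely supported.
\end{example}

\section{Hull functions}\label{hullsec}
A \emph{hull function} is a nondecreasing, left-continuous $\phi:\R\to\R$ with $\phi(s+1)=\phi(s)+1$. The set $\cH$ of hull functions is convex, complete for uniform convergence, and closed under finite-valued pointwise suprema of nonempty families. We write $\theta_c\phi=\phi(\cdot+c)$ for the shifts of $\phi$, and $J_\phi$ for its countable set of discontinuities. The configurations
\[
x^\phi(s)_i:=\phi(s+\omega\cdot i)
\]
and their right limits $x^\phi(s+)$ lie in $\X$. The group $G:=\omega\cdot\Z^d+\Z$ is countable and dense in $\R$.

We use the following classical facts, which are proved in \cite[Section 4]{KMR}. The laminations and foliations of rotation vector $\omega$ are exactly the sets
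\[
\Gamma_\phi=\{x^\phi(s),\,x^\phi(s+) : s\in\R\},\qquad\phi\in\cH .
\]
The set $\Gamma_\phi$ determines $\phi$ up to a shift, and it is a foliation if and only if $J_\phi=\emptyset$. Its pairs of consecutive elements are the pairs $x^\phi(s)\neq x^\phi(s+)$. Thus $\hol(\Gamma_\phi)$ is the number of cosets of $G$ that meet $J_\phi$.

\subsection{Distribution functions}
For $\phi\in\cH$ define $u_\phi(t):=\max\{s:\phi(s)\le t\}$, so that $\phi(s)\le t$ if and only if $s\le u_\phi(t)$. The measure $\mu_\phi$ of $\Gamma_\phi$ is the image of Lebesgue measure on $\R/\Z$ under $\phi$. It gives the arc $(t,t']$ the mass $u_\phi(t')-u_\phi(t)$. Hence $\phi\mapsto\mu_\phi$ identifies $\cH$ modulo shifts with the set $\cM$ of all Borel probability measures on $\R/\Z$, and
\begin{equation}\label{osc}
\dist(\mu_\phi,\mu_\psi)=\sup(u_\phi-u_\psi)-\inf(u_\phi-u_\psi).
\end{equation}
We have $u_{\theta_c\phi}=u_\phi-c$, and $\phi\le\psi$ if and only if $u_\phi\ge u_\psi$. Therefore
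\begin{equation}\label{slide}
\alpha\le u_\phi-u_\psi\le\beta\quad\Longleftrightarrow\quad\theta_\alpha\phi\le\psi\le\theta_\beta\phi .
\end{equation}

\subsection{A monotone iteration}
Write $R[\phi](s)=R(x^\phi(s))$ and $E[\phi]=V'(\phi)+\eps R[\phi]$. These functions are one-periodic and left-continuous. Put
\[
\cE=\cE_\eps:=\{\phi\in\cH : E[\phi]=0\}.
\]
If $\phi\in\cE$, then $x^\phi(s+)$ also solves (\ref{model}), by continuity. So we may identify $\cL_\eps$ with $\{\mu_\phi:\phi\in\cE\}\subset\cM$. Choose $h>0$ with $h(\|V''\|_\infty+\eps L)\le1$ and define
\[
T\phi=T_\eps\phi:=\phi-hE[\phi].
\]

\begin{lemma}\label{iteration}
The map $T$ sends $\cH$ to itself, preserves order, commutes with shifts and is $2$-Lipschitz for the supremum norm. If $\phi^-\le\phi^+$ are hull functions with $E[\phi^-]\le0\le E[\phi^+]$, then the pointwise limit $T^\infty\phi^-:=\lim_nT^n\phi^-$ exists, belongs to $\cE$, and lies between $\phi^-$ and $\phi^+$.
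\end{lemma}
\begin{proof}
By (\ref{onesided}) and the choice of $h$, the function $x\mapsto x_0-hE_0(x)$ is nondecreasing on $\X$. This shows that $T\phi$ is nondecreasing and that $T$ preserves order. The other properties of $T$ follow from {\bf A} and {\bf B}. Since $\phi^-\le T\phi^-$ and $T\phi^+\le\phi^+$, the sequence $T^n\phi^-$ is nondecreasing and bounded by $\phi^+$. Its supremum lies in $\cH$, and is fixed by $T$ because $R$ is continuous.
\end{proof}

\begin{lemma}\label{comparison}
Let $\phi,\psi\in\cE$.
\begin{itemize}
\item[1)] If $\phi\le\psi$ and $\phi\ne\psi$, then $\phi(s)<\psi(s)$ and $\phi(s+)<\psi(s+)$ for all $s$.
\item[2)] $\phi$ is strictly increasing and $u_\phi$ is continuous.
\item[3)] $V''(\phi(s))\ge-\eps L$ for all $s$.
\end{itemize}
\end{lemma}
\begin{proof}
1) If the solutions $x^\phi(s)\le x^\psi(s)$ agree at one site, then by {\bf C} they agree at its neighbours, and so everywhere. Then $\phi=\psi$ on the dense set $s+G$, and hence on $\R$. The same argument applies to the right limits.

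2) Apply 1) to $\phi$ and $\theta_c\phi$ with $c>0$.

3) For $s'<s$, inequality (\ref{onesided}) gives $V'(\phi(s))-V'(\phi(s'))\ge-\eps L(\phi(s)-\phi(s'))$. Divide by $\phi(s)-\phi(s')>0$ and let $s'\nearrow s$.
\end{proof}

\subsection{Addresses}
A \emph{grid} is a strictly increasing sequence $(q_j)_{j\in\Z}$ with $q_{j+m}=q_j+1$ for some $m\geq 1$. Let $A_m$ be the set of nondecreasing sequences $(a_j)_{j\in\Z}$ with $a_{j+m}=a_j+1$. We call $(a_{j-1},a_j]$ the $j$-th \emph{step} of $a$. The lengths $p_j(a)=a_j-a_{j-1}$ identify $A_m$ modulo constants with $\Delta_{m-1}$, and
\[
\dist(p(a),p(b))=\max(a-b)-\min(a-b).
\]
The \emph{address} of $\phi\in\cH$ with respect to a grid is the sequence $a_j=u_\phi(q_j)$. It is the unique $a\in A_m$ such that $q_{j-1}<\phi\le q_j$ on the $j$-th step, for all $j$.

\begin{lemma}\label{embedding}
Let $B\subset A_m$ be invariant under adding constants. Suppose that for each $a\in B$ we are given $\phi_a\in\cE$ with address $a$, such that $\phi_{a-c}=\theta_c\phi_a$, and $\phi_a\le\phi_b$ whenever $a\ge b$. Then $p(a)\mapsto\mu_{\phi_a}$ is an isometric embedding of $p(B)$ into $\cL_\eps$.
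\end{lemma}
\begin{proof}
Let $\alpha=\min(a-b)$ and $\beta=\max(a-b)$. Then $\theta_\alpha\phi_a\le\phi_b\le\theta_\beta\phi_a$, so $\alpha\le u_{\phi_a}-u_{\phi_b}\le\beta$ by (\ref{slide}). Both bounds are attained at grid points. Now use (\ref{osc}).
\end{proof}

We say that $a,b\in A_m$ lie in the same \emph{$\rho$-cell} if $a_j-a_l-\omega\cdot i$ and $b_j-b_l-\omega\cdot i$ have the same sign in $\{-,0,+\}$, for all $j,l\in\Z$ and $\|i\|\le2\rho$. These expressions are affine functions of $p$, and only finitely many of them vanish somewhere on $\Delta_{m-1}$. So the $\rho$-cells partition $\Delta_{m-1}$ into finitely many relatively open convex polytopes. In particular, a closed union of $\rho$-cells is a polyhedron.

\begin{lemma}\label{patterns}
If $a$ and $b$ lie in the same $\rho$-cell, then there is an increasing homeomorphism $s\mapsto s'$ of $\R$ with the following property. For all $j$ and all $\|i\|\le\rho$, the point $s+\omega\cdot i$ lies in the $j$-th step of $b$ if and only if $s'+\omega\cdot i$ lies in the $j$-th step of $a$.
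\end{lemma}
\begin{proof}
By assumption, $b_j-\omega\cdot i\mapsto a_j-\omega\cdot i$, for $j\in\Z$ and $\|i\|\le\rho$, is a well-defined increasing bijection between two locally finite periodic sets. Interpolate it linearly.
\end{proof}

\section{Laminations at arbitrary coupling}\label{globalsec}
In this section $V$ and $\eps>0$ are arbitrary. On $\cM$, convergence in discrepancy is strictly stronger than vague convergence. On $\cL_\eps$ the difference disappears.

\begin{proposition}\label{compact}
The space $\cL_\eps$ is compact in the discrepancy metric, and this metric induces the vague topology on it.
\end{proposition}
\begin{proof}
Let $\phi_n\in\cE$, shifted by integers so that $\phi_n(0)\in[0,1)$. By Helly's selection theorem, a subsequence converges to some $\phi\in\cH$ outside a countable set $D$. Then $E[\phi]=0$ outside $D+G$, and hence everywhere by left-continuity. So $\phi\in\cE$.

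If $s_1<u_\phi(t)<s_2$, then $\phi(s_1)<t<\phi(s_2)$ by Lemma \ref{comparison}. For $s_1,s_2\notin D$ this gives $s_1\le u_{\phi_n}(t)<s_2$ far along the subsequence. Hence $u_{\phi_n}\to u_\phi$ pointwise. The functions are monotone and of degree one, and the limit is continuous, so the convergence is uniform. This proves compactness.

Convergence in discrepancy implies vague convergence, because continuous functions are uniform limits of step functions. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism, so the topologies agree.
\end{proof}

\begin{theorem}\label{retract}
If $\cL_\eps\ne\emptyset$, then there is a retraction $\Pi:\cM\to\cL_\eps$ that is $1$-Lipschitz for the discrepancy metric.
\end{theorem}
\begin{proof}
Let $\phi\in\cH$. Any element of $\cE$ has a shift below $\phi$ and a shift above $\phi$. So we can define
\[
\underline\phi:=\sup\{\psi\in\cE:\psi\le\phi\}\in\cH .
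\]
For each $\psi$ in this supremum we have $T\underline\phi\ge T\psi=\psi$. Hence $T\underline\phi\ge\underline\phi$, that is, $E[\underline\phi]\le0$. Since $\underline\phi$ lies below an element of $\cE$, Lemma \ref{iteration} yields $\Pi\phi:=T^\infty\underline\phi\in\cE$.

The map $\Pi$ preserves order, commutes with shifts, and is the identity on $\cE$. It therefore descends to a retraction $\cM\to\cL_\eps$. If $\theta_\alpha\phi\le\psi\le\theta_\beta\phi$, then $\theta_\alpha\Pi\phi\le\Pi\psi\le\theta_\beta\Pi\phi$. By (\ref{osc}) and (\ref{slide}), the retraction is $1$-Lipschitz.
\end{proof}

Next we bound the dimension of $\cL_\eps$ in terms of holes. The following lemma refines the classical sliding argument for the uniqueness of a foliation.

\begin{lemma}\label{touch}
Let $\phi,\psi\in\cE$ with $\mu_\phi\ne\mu_\psi$. Then
\[
\dist(\mu_\phi,\mu_\psi)\in(J_\phi-J_\phi)+(J_\psi-J_\psi).
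\]
In particular, if $\cL_\eps$ contains a foliation, then it has no other element.
\end{lemma}
\begin{proof}
The continuous periodic function $u_\phi-u_\psi$ attains its minimum $\alpha$ at some $t$. Put $\chi=\theta_\alpha\phi$, so that $\chi\le\psi$ and $\chi\neq\psi$, and put $s=u_\chi(t)=u_\psi(t)$. By Lemma \ref{comparison} and the definition of $u$,
\[
\chi(s)<\psi(s)\le t\le\chi(s+)<\psi(s+).
\]
Both functions therefore jump at $s$, and $\alpha\in J_\phi-J_\psi$. Exchanging $\phi$ and $\psi$ shows that the maximum of $u_\phi-u_\psi$ also lies in $J_\phi-J_\psi$. Now use (\ref{osc}).
\end{proof}

\begin{theorem}\label{dimension}
The laminations in $\cL_\eps$ with at most $n$ holes form a set of dimension at most $n-1$.
\end{theorem}
\begin{proof}
We use the small inductive dimension, which equals the covering dimension for separable metric spaces. For a countable subgroup $K\subset\R$, let $X(K,n)$ be the set of laminations $\Gamma_\phi\in\cL_\eps$ for which $J_\phi$ meets at most $n$ cosets of $K$. We prove by induction on $n$ that $\dim X(K,n)\le n-1$ for all $K$. The theorem is the case $K=G$.

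The set $X(K,0)$ is empty. Let $n\ge1$ and $\Gamma_\phi\in X(K,n)$, and let $K'$ be the group generated by $K$ and $J_\phi$. It is countable, so there are arbitrarily small $r>0$ outside $K'$. Put $K''=K'+r\Z$.

Suppose that $\Gamma_\psi\in X(K,n)$ has distance $r$ from $\Gamma_\phi$. By Lemma \ref{touch} there are $s_1,s_2\in J_\psi$ with $s_1-s_2\in r+K'$. These points are different modulo $K$ but equal modulo $K''$. Hence $\Gamma_\psi\in X(K'',n-1)$. By induction, the sphere of radius $r$ around $\Gamma_\phi$ in $X(K,n)$ has dimension at most $n-2$. This proves the claim.
\end{proof}

\section{Laminations with a phonon gap}\label{gapsec}
In this section the model is variational. The Hessian $DE(x)=(\p_kE_i(x))_{i,k}$ is then symmetric, and its entries vanish for $\|i-k\|>r$, for some integer $r$. Let $Z_\eps\subset\X$ be the union of all $\Gamma\in\cL_\eps$.

\begin{definition}\label{gapdef}
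The model has a \emph{phonon gap} on $I\subset(0,\infty)$ if there is a $\lambda>0$ such that $DE(x)\ge\lambda$ as an operator on $\ell^2(\Z^d)$, for all $\eps\in I$ and all $x\in Z_\eps$.
\end{definition}

For twist maps, Aubry, MacKay and Baesens \cite{AMB} related the phonon gap to uniform hyperbolicity. We assume from now on that there is a phonon gap on a compact interval $I$. We use one value of $h$ for all $\eps\in I$, so small that also $hDE(x)\le1$ for $x\in Z_\eps$. Induction on $l$ gives
\begin{equation}\label{param}
\|T_\eps^l\chi-T_{\eps'}^l\chi\|_\infty\le2^lhC|\eps-\eps'|\quad\mbox{for }\chi\in\cH .
\end{equation}
We let $T_\eps$ act on configurations too, by $(T_\eps x)_i=x_i-hE_i(x)$.

\begin{lemma}\label{contraction}
There are $\delta>0$ and $n\ge1$ such that, with $Q_\eps:=T_\eps^n$ and $\rho:=nr$, the following holds. Let $\eps,\eps'\in I$ with $|\eps-\eps'|\le\delta$. If $x\in Z_\eps$ and $|y_i-x_i|,|z_i-x_i|\le\delta$ for $\|i\|\le\rho$, then
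\[
|(Q_{\eps'}y)_0-(Q_{\eps'}z)_0|\le\tfrac12\max_{\|i\|\le\rho}|y_i-z_i| .
\]
\end{lemma}
\begin{proof}
At a fixed point $x\in Z_\eps$, the gradient of $y\mapsto(T_\eps^ny)_0$ is the zeroth row of $(1-hDE(x))^n$. This row has $\ell^2$-norm at most $(1-h\lambda)^n$, and at most $(2nr+1)^d$ nonzero entries. Fix $n$ so large that its $\ell^1$-norm is at most $\frac14$.

The gradient is a continuous function of $\eps$ and of the coordinates $y_i$ with $\|i\|\le\rho$, and it is invariant under $y\mapsto y+1$. By uniform continuity, its $\ell^1$-norm is at most $\frac12$ within a fixed distance $\delta$ of each such pair $(\eps,x)$. Apply the mean value theorem.
\end{proof}

Put $\eta=\delta/13$, and call a grid \emph{fine} if $q_j-q_{j-1}\le\eta$ for all $j$. For a fine grid and $a\in A_m$, let $\sigma_a\in\cH$ be equal to $q_j$ on the $j$-th step of $a$. If $\phi\in\cE_\eps$ has address $a$, then $\|\sigma_a-\phi\|_\infty\le\eta$, and Lemma \ref{contraction} gives
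\begin{equation}\label{recover}
\|Q_\eps^k\sigma_a-\phi\|_\infty\le2^{-k}\eta\quad\mbox{for all } k\ge0 .
\end{equation}
Note that $(Q^k_\eps\sigma_a)(s)$ depends only on the values $\sigma_a(s+\omega\cdot i)$ with $\|i\|\le k\rho$.

We need a grid that avoids all laminations at once. We find it by comparing the exponential rate in (\ref{recover}) with a polynomial count of patterns. The same mechanism underlies the theorems of MacKay \cite{MacKay} and Fathi \cite{Fathi} that hyperbolic cantori have dimension zero.

\begin{lemma}\label{avoid}
For each $\eps_0\in I$ there are a neighbourhood $I_0$ of $\eps_0$ in $I$, a fine grid and a $\gamma>0$, such that $|\phi(s)-q_j|\ge\gamma$ for all $\eps\in I_0$, $\phi\in\cE_\eps$, $s\in\R$ and $j\in\Z$.
\end{lemma}
\begin{proof}
Start with the grid $j/m$, where $m\ge2/\eta$. Let $F_k$ be the periodic set of all values $(Q_{\eps_0}^k\sigma_a)(s)$ with $a\in A_m$ and $s\in\R$. To count them modulo one, we may assume that $s=0$ and $a_0\in[0,1)$. The value then depends only on the positions of $a_1,\dots,a_m$ relative to the $O(k^d)$ points $\omega\cdot i+l\in[0,2]$ with $\|i\|\le k\rho$ and $l\in\Z$. So $F_k$ has $O(k^{dm})$ points per period.

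Fix $k$ so large that the closed $2^{1-k}\eta$-neighbourhood $Y$ of $F_k$ has measure less than $1/m$ per period. By (\ref{param}) and (\ref{recover}), every $\phi\in\cE_\eps$ takes its values in $Y$ when $\eps$ is close to $\eps_0$. Choose, periodically, a point outside $Y$ in each interval $(j/m,(j+1)/m)$. These points form the required grid.
\end{proof}

\begin{theorem}\label{polyhedron}
Take the grid of Lemma \ref{avoid}, and let $P_\eps\subset\Delta_{m-1}$ be the set of all $p(a)$ for which $a$ is the address of an element of $\cE_\eps$. For $\eps\in I$ close to $\eps_0$, the set $P_\eps$ is a polyhedron that is independent of $\eps$ and isometric to $\cL_\eps$. Its dimension is $\max_{\Gamma\in\cL_\eps}\hol(\Gamma)-1$.
\end{theorem}
\begin{proof}
By (\ref{recover}), an element of $\cE_\eps$ with address $a$ must equal $\lim_kQ_\eps^k\sigma_a$. This formula verifies the hypotheses of Lemma \ref{embedding}. So $P_\eps$ is isometric to $\cL_\eps$, and it is compact by Proposition \ref{compact}.

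Fix $k\ge1$ with $5\cdot2^{-k}\eta<\gamma/2$. Using (\ref{param}), shrink $I_0$ so that it has diameter at most $\delta$ and
\[
\|T_\eps^l\chi-T_{\eps'}^l\chi\|_\infty\le\tfrac12\min\{\eta,\gamma\}\quad\mbox{for } l\le kn,\ \ \eps,\eps'\in I_0,\ \ \chi\in\cH .
\]
Let $\eps,\eps'\in I_0$, let $a$ be the address of some $\phi\in\cE_\eps$, and let $b$ lie in the $k\rho$-cell of $a$. We claim that $b$ is the address of some $\psi\in\cE_{\eps'}$. It then follows that $P_\eps$ is a closed union of cells and does not depend on $\eps\in I_0$.

Let $s\mapsto s'$ be as in Lemma \ref{patterns}. Then $x^{\sigma_b}(s)$ and $x^{\sigma_a}(s')$ agree on $\|i\|\le k\rho$, and there they lie within $\eta$ of $x^\phi(s')\in Z_\eps$. By Lemma \ref{contraction}, the map $Q_{\eps'}$ is $\frac12$-Lipschitz on
\[
\mathcal B:=\{\chi\in\cH:\|\chi-\sigma_b\|_\infty\le12\eta\}.
\]
Also $\|Q_\eps\sigma_b-\sigma_b\|_\infty=\|Q_\eps\sigma_a-\sigma_a\|_\infty\le\frac32\eta$, so that $\|Q_{\eps'}\sigma_b-\sigma_b\|_\infty\le2\eta$. Hence $Q_{\eps'}$ maps $\mathcal B$ into itself. It has a unique fixed point $\psi\in\mathcal B$, and $\|\psi-\sigma_b\|_\infty\le4\eta$.

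In the same way $\|T_\eps\sigma_b-\sigma_b\|_\infty=\|T_\eps\sigma_a-\sigma_a\|_\infty\le3\eta$. Therefore
\[
\|T_{\eps'}\psi-\sigma_b\|_\infty\le8\eta+\tfrac12\eta+3\eta\le12\eta .
\]
So $T_{\eps'}\psi$ is also a fixed point of $Q_{\eps'}$ in $\mathcal B$. By uniqueness it equals $\psi$, which means that $\psi\in\cE_{\eps'}$. Since $(Q_\eps^k\sigma_b)(s)=(Q_\eps^k\sigma_a)(s')$, we obtain
\begin{align*}
|\psi(s)-\phi(s')|&\le\|\psi-Q_{\eps'}^k\sigma_b\|_\infty+\|Q_{\eps'}^k\sigma_b-Q_\eps^k\sigma_b\|_\infty+\|Q_\eps^k\sigma_a-\phi\|_\infty\\
&\le4\cdot2^{-k}\eta+\tfrac12\gamma+2^{-k}\eta<\gamma .
\end{align*}
Thus $\psi(s)$ and $\phi(s')$ lie strictly between the same two grid points. So $\psi$ has address $b$, as claimed.

It remains to count holes. Let $\phi\in\cE_\eps$ have address $a$. It jumps at each $a_j$, because it omits a neighbourhood of $q_j$. If $s\notin\{a_1,\dots,a_m\}+G$, then every $Q_\eps^l\sigma_a$ is continuous at $s$, and by (\ref{recover}) so is $\phi$. Hence $\hol(\Gamma_\phi)$ is the number of distinct classes of $a_1,\dots,a_m$ modulo $G$.

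Given a cell in $P_\eps$, join $j,l\in\Z/m\Z$ whenever one of the defining equations $a_j-a_l=\omega\cdot i$ holds on the cell, for some representatives. Suppose that this graph has $e$ components. The difference of two addresses in the cell is constant on each component, and all small differences of this form occur. So the cell has dimension $e-1$ in $\Delta_{m-1}$. The number of holes on the cell is at most $e$, with equality outside countably many proper affine subspaces. Taking the maximum over the cells finishes the proof.
\end{proof}

\section{Laminations near a degenerate anti-continuum limit}\label{limitsec}
We return to a general interaction satisfying {\bf A}--{\bf C}, and assume that $V$ is tame. List its critical points in increasing order as $\xi_j$, $j\in\Z$, with $\xi_{j+M}=\xi_j+1$. A critical point that is not a local extremum is called \emph{rising} if $V'\ge0$ near it, and \emph{falling} if $V'\le0$ near it. Such a point is always degenerate.

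In this section $\sigma_a$, for $a\in A_M$, denotes the hull function that equals $\xi_j$ on the $j$-th step of $a$. These are the hull functions that solve the equation with $\eps=0$. For $p=p(a)$ with $p_j>0$, let $\overline R_j(p)$ and $\underline R_j(p)$ be the supremum and the infimum of $R[\sigma_a]$ on the $j$-th step. By {\bf C}, they are its limits at the left and the right end of that step.

\begin{definition}\label{Pdef}
The set $P\subset\Delta_{M-1}$ consists of the $p$ such that, for each $j$ with $p_j>0$, one of the following holds:
\begin{itemize}
\item $\xi_j$ is a local minimum;
\item $\xi_j$ is rising and $\overline R_j(p)<0$;
\item $\xi_j$ is falling and $\underline R_j(p)>0$.
\end{itemize}
\end{definition}

In words, particles may rest at an inflection point provided that the interaction pulls all of them uphill.

\begin{definition}\label{nonres}
The interaction is \emph{nonresonant} if there is a $\kappa>0$ such that, for each degenerate critical point $\xi_j$ and each $p=p(a)$ with $p_j>0$:
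\begin{itemize}
\item $|\overline R_j(p)|>\kappa$ if $\xi_j$ is rising, and $|\underline R_j(p)|>\kappa$ if $\xi_j$ is falling;
\item $|R[\sigma_a]|>\kappa$ somewhere on the $j$-th step, if $\xi_j$ is a local maximum;
\item $|R[\sigma_a]|>\kappa$ on the whole $j$-th step, if $\xi_j$ is a local minimum and $R$ is not elastic.
\end{itemize}
\end{definition}

The condition is empty if $V$ is Morse. It is also empty if $R$ is elastic and only minima are degenerate. If $R$ has finite range, then $R[\sigma_a](s)$ takes finitely many values as $a$ and $s$ vary, and it suffices that none of them is zero. This can be arranged by adding to $R$ an arbitrarily small term $V_1'(x_0)$, with $V_1$ smooth and periodic. Such a term preserves the variational structure if there is one.

Assume that the interaction is nonresonant. Since $V$ is tame, we can choose $0<\delta\le\kappa/(2L)$ and $c_*>0$ such that the intervals $U_j=[\xi_j-\delta,\xi_j+\delta]$ are disjoint and
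\begin{equation}\label{stiff}
|V''|\ge\frac{4L}{\kappa}|V'|\ \mbox{ on every } U_j,\qquad |V''|\ge c_*\ \mbox{ on } U_j\mbox{ if }\xi_j\mbox{ is nondegenerate}.
\end{equation}
On each of the two halves of $U_j\setminus\{\xi_j\}$, the function $V''$ then has a fixed sign and $|V'|$ increases with the distance to $\xi_j$. Choose $\eps_1>0$ such that
\begin{equation}\label{epsone}
2\eps_1L\le c_*\quad\mbox{and}\quad\eps_1C<|V'|\ \mbox{ outside the interiors of the } U_j .
\end{equation}
Let $0<\eps\le\eps_1$. We take addresses with respect to the grid $q_j=\xi_j+\delta$.

\begin{lemma}\label{necessary}
If $a$ is the address of some $\phi\in\cE$, then $p(a)\in P$, and no other element of $\cE$ has address $a$.
\end{lemma}
\begin{proof}
Since $|V'(\phi)|\le\eps C$, the function $\phi$ maps the $j$-th step into $U_j$. Hence
\begin{equation}\label{force}
|V'(\phi)+\eps R[\sigma_a]|=\eps\,|R[\phi]-R[\sigma_a]|\le\eps\kappa/2 .
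\end{equation}
Call $s$ \emph{loaded} if $|R[\sigma_a](s)|>\kappa$. At a loaded point, $V'(\phi(s))$ has the sign of $-R[\sigma_a](s)$ and modulus at least $\eps\kappa/2$. Then $|V''(\phi(s))|\ge2\eps L$ by (\ref{stiff}), and part 3) of Lemma \ref{comparison} forces $V''(\phi(s))\ge2\eps L$. By (\ref{epsone}), this last inequality also holds on the step of any nondegenerate critical point.

Let $p=p(a)$ and $p_j>0$. If $\xi_j$ were a local maximum, then it would be nondegenerate or its step would contain a loaded point. Both are impossible, because $V''\le0$ on $U_j$. If $\xi_j$ is rising, then $V'\ge0$ on $U_j$, so $\overline R_j(p)\le\kappa/2$ by (\ref{force}). Nonresonance gives $\overline R_j(p)<-\kappa$. In the same way $\underline R_j(p)>\kappa$ if $\xi_j$ is falling. Thus $p\in P$. Moreover, the step of a rising or falling point is entirely loaded, so $\phi$ maps it into the half of $U_j$ on which $V''>0$.

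Now let $\psi\in\cE$ have the same address. By symmetry, it suffices to exclude that $D:=\sup(\phi-\psi)>0$. Choose $s_n$ with $0<D_n:=\phi(s_n)-\psi(s_n)\to D$, and put $x=x^\phi(s_n)$ and $y=x^\psi(s_n)$. Applying (\ref{onesided}) to $x\le y+D$ gives
\begin{equation}\label{maxprinciple}
V'(x_0)-V'(y_0)=\eps\big(R(y)-R(x)\big)\le\eps\big(R(y)-R(y+D)\big)+\eps L(D-D_n).
\end{equation}

Suppose that $R$ is elastic. Then the right side of (\ref{maxprinciple}) tends to zero. But $x_0$ and $y_0$ lie together in one of finitely many compact intervals, modulo one, on which $V'$ is strictly increasing. Since $x_0-y_0\to D$, the left side stays away from zero. This is a contradiction.

Suppose that $R$ is not elastic. Then $s_n$ lies in the step of a nondegenerate minimum, or it is loaded. In the second case $V'$ has the same sign at $x_0$ and $y_0$, and so does $V''$. The two points therefore lie in the same half of $U_j$, and $|V'|\ge\eps\kappa/2$ between them. In both cases $V''\ge2\eps L$ on $[y_0,x_0]$. Now (\ref{maxprinciple}) gives $2D_n\le D+(D-D_n)$, which fails for large $n$.
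\end{proof}

\begin{theorem}\label{limit}
The set $P$ is a polyhedron. For $0<\eps\le\eps_1$, every element of $\cL_\eps$ is a lamination, and
\[
\mu\mapsto(\mu(U_1),\dots,\mu(U_M))
\]
is an isometry from $\cL_\eps$ onto $P$.
\end{theorem}
\begin{proof}
Define $[\xi_j^-,\xi_j^+]$ to be $U_j$ if $\xi_j$ is a local minimum, $[\xi_j,\xi_j+\delta]$ if it is rising, and $[\xi_j-\delta,\xi_j]$ if it is falling. For $p=p(a)\in P$, let $\sigma_a^\pm\in\cH$ be equal to $\xi_j^\pm$ on the $j$-th step.

We check that $E[\sigma_a^-]\le0$ on each nonempty step. If $\xi_j$ is a minimum or is falling, then $V'(\xi_j^-)<-\eps C$ by (\ref{epsone}). If $\xi_j$ is rising, then $V'(\xi_j^-)=0$ and
\[
R[\sigma_a^-]\le\overline R_j(p)+L\delta<-\kappa/2 .
\]
In the same way $E[\sigma_a^+]\ge0$. By Lemma \ref{iteration}, the function $\phi_a:=T^\infty\sigma_a^-$ lies in $\cE$ and has address $a$.

The family $\phi_a$ satisfies the hypotheses of Lemma \ref{embedding}, so it embeds $P$ isometrically in $\cL_\eps$. By Lemma \ref{necessary} the embedding is onto. Each $\phi_a$ maps the $j$-th step into $U_j$, so it is discontinuous and $\mu_{\phi_a}(U_j)=p_j$.

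In particular $P$ is compact. Choose $\rho$ with $2\sum_{\|k\|>\rho}c_k<\kappa$. By Lemma \ref{patterns} and {\bf A}, the numbers $\overline R_j$ and $\underline R_j$ vary by less than $\kappa$ on each $\rho$-cell on which $p_j>0$. By nonresonance, the signs in Definition \ref{Pdef} are constant on each cell. So $P$ is a closed union of $\rho$-cells.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}
\begin{proof}[Proof of Theorem \ref{main}]
1) Compactness and the equality of the two topologies are Proposition \ref{compact}. The dimension bound is Theorem \ref{dimension}, and variational models have $\cL_\eps\ne\emptyset$ by Proposition \ref{existence}.

Suppose that $\cL_\eps\ne\emptyset$. The discrepancy metric comes from a norm on signed measures, and $\cM$ is convex. Convex subsets of normed spaces are absolute retracts by Dugundji's theorem \cite{Dugundji}, and so are their retracts. By Theorem \ref{retract} this applies to $\cL_\eps$. Explicitly,
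\[
(t,\mu)\mapsto\Pi((1-t)\mu+t\nu)
\]
contracts $\cL_\eps$ to any given $\nu\in\cL_\eps$. For fixed $\mu$ this is a path from $\mu$ to $\nu$ with Lipschitz constant $\dist(\mu,\nu)$, and hence a geodesic.

2) By Theorem \ref{polyhedron}, each $\cL_\eps$ is isometric to a polyhedron of the stated dimension. Its isometry class is locally constant, and hence constant, on $I$. It is contractible by part 1).

3) This is Theorem \ref{limit}. A Morse function has no degenerate critical points, so nonresonance is automatic and $P$ is the face of $\Delta_{M-1}$ spanned by the local minima.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\eps\le\eps_1$ and $x\in Z_\eps$, Lemma \ref{necessary} and (\ref{stiff}) give $V''(x_i)\ge c_*$ for all $i$. The operators $(\p_kR_i(x))_{i,k}$ are uniformly bounded on $\ell^2$. So $DE(x)\ge c_*/2$ for all small $\eps$, and $\eps_*>0$. Given $\eps<\eps_*$, apply part 2) of Theorem \ref{main} to the interval $[\min\{\eps,\eps_1\},\eps]$, and part 3) at its left endpoint.
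\end{proof}

\appendix
\section{Existence in the variational case}\label{existapp}
The following result is standard; see \cite{SL} for the approach by Percival's functional. We include the proof because we have not assumed coercivity.

\begin{proposition}\label{existence}
If the model is variational, then $\cE\ne\emptyset$.
\end{proposition}
\begin{proof}
The functional
\[
W(\phi)=\int_0^1\big(V(\phi(s))+\eps S_0(x^\phi(s))\big)\,ds
\]
is invariant under shifts. By Helly's theorem and bounded convergence, it attains its minimum over $\cH$ at some $\phi$. For $0\le t\le h$, the function $\phi-tE[\phi]$ is a convex combination of $\phi$ and $T\phi$, so it lies in $\cH$. Differentiate at $t=0$, and substitute $s\mapsto s-\omega\cdot k$ in the term that contains $\p_kS_0$. Since $(\p_kS_0)(x^\phi(s-\omega\cdot k))=(\p_0S_{-k})(x^\phi(s))$, this gives
\[
0\le\frac{d}{dt}\Big|_{t=0}W(\phi-tE[\phi])=-\int_0^1E[\phi]^2\,ds .
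\]
So $E[\phi]=0$ almost everywhere, and hence everywhere by left-continuity.
\end{proof}

\section{Three standard-like maps}\label{exapp}
In this appendix $d=1$, $R(x)=2x_0-x_1-x_{-1}$ and $0<\omega<\frac12$. Then $C\le2$. The solutions of (\ref{model}) correspond to the orbits of the twist map
\[
(x,y)\mapsto(x+y+\eps^{-1}V'(x),\ y+\eps^{-1}V'(x)),
\]
and the laminations correspond to its cantori.

\begin{example}[A triangle with a segment attached]
The trigonometric polynomial
\[
f(t)=-\sin\pi t\ \sin^2\pi(t-\tfrac13)\ \sin\pi(t-\tfrac5{12})\ \sin\pi(t-\tfrac12)\ \sin\pi(t-\tfrac34)
\]
changes sign. So there is a positive trigonometric polynomial $g$ with $\int_0^1fg=0$. Let $V'=fg$. In $(0,1]$, the potential $V$ has a rising point at $\frac13$, nondegenerate minima at $\frac12$ and $1$, and nondegenerate maxima at $\frac5{12}$ and $\frac34$.

If the step of $\frac13$ is nonempty and starts at $0$, then the supremum of $R[\sigma_a]$ on it is
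\[
\tfrac53-\sigma_a(\omega+)-\sigma_a((1-\omega)+).
\]
Both values of $\sigma_a$ lie in $\{\frac13,\frac5{12},\frac12,\frac34,1\}$. So this number is never zero, and the interaction is nonresonant. When the maxima have weight zero, it is negative exactly if $\sigma_a(\omega+)=1$. Writing $p_1,p_2,p_3$ for the weights of $\frac13,\frac12,1$, we find
\[
P=\{p\in\Delta_2:\ p_1=0\ \mbox{ or }\ p_1+p_2\le\omega\}.
\]
For all small $\eps$, the space $\cL_\eps$ is therefore a triangle with a segment attached at a vertex. It is not homeomorphic to any simplex.
\end{example}

\begin{example}[A resonance]
Let $V(t)=-\cos^4\pi t$. Its critical points are a nondegenerate minimum at $0$, with $V''(0)=4\pi^2$, and a degenerate maximum at $\frac12$. So $P$ is a point.

Let $a\in A_2$ with $a_1-a_0\le\omega$. Define $\sigma_a^\pm\in\cH$ to be $\frac12\pm2\eps$ on $(a_0,a_1]$ and $1\pm\eps$ on $(a_1,a_2]$. On the second step,
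\[
\pm E[\sigma_a^\pm]\ge4\pi^2\eps-2\eps+O(\eps^3).
\]
On the first step the neighbouring particles lie at $\pm\eps$ and $1\pm\eps$, so that
\[
\pm E[\sigma_a^\pm]=2\eps^2+O(\eps^3).
\]
Apply Lemmas \ref{iteration} and \ref{embedding}, with $q_1=\frac34$ and $q_2=\frac54$. They show that $\cL_\eps$ contains a segment of length $\omega$ for all small $\eps$.
\end{example}

\begin{example}[Infinite dimension]
Let $\eps=\frac1{10}$, and let $\zeta\in(0,1)$ solve $\zeta+\zeta^{-1}=2+\eps^{-1}$. Choose $V'$ smooth, odd, one-periodic and positive on $(0,\frac12)$, with $V'(t)=t$ for $|t|\le\frac14$ and
\[
V'(\tfrac12+t)=-2\eps(1-\zeta)t+e^{-1/t^2}\sin(1/t)\quad\mbox{for small } t\neq 0 .
\]
Then $V$ is a Morse function with one local minimum per period. The function
\[
g(t):=V'(t)+\eps(1-\zeta)(2t-1)
\]
changes sign infinitely often near $\frac12$. Given $n$, choose $t_1^-<t_1^+<\dots<t_n^-<t_n^+$ in $(\frac13,\frac23)$ with $\pm g(t_j^\pm)>0$. Choose $k\geq 1$ with $6\eps\zeta^k<|g(t_j^\pm)|$ for all $j$ and both signs. Then choose $\beta>0$ smaller than the distance from $\{\omega,2\omega,\dots,k\omega\}$ to $\Z$.

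Let $a\in A_{n+1}$ with $a_n-a_0\le\beta$. For $\chi\in\cH$, define $F_a^\pm\chi\in\cH$ as follows. On the $j$-th step, $1\le j\le n$, it equals $t_j^\pm$. On $(a_n,a_{n+1}]$ it equals the point of $[\frac34,\frac54]$ nearest to
\begin{equation}\label{average}
\frac{1+\eps\chi(s+\omega)+\eps\chi(s-\omega)}{1+2\eps}.
\end{equation}
The maps $F_a^-\le F_a^+$ are order-preserving contractions of $\cH$, and they are nonincreasing in $a$. Their fixed points thus satisfy $\phi_a^-\le\phi_a^+$, are nonincreasing in $a$, and obey $\phi^\pm_{a-c}=\theta_c\phi_a^\pm$. At a fixed point, (\ref{average}) differs from $1$ by at most $\frac52\eps/(1+2\eps)<\frac14$. So the truncation is inactive, and $E[\phi_a^\pm]=0$ on $(a_n,a_{n+1}]$.

Now let $s$ lie in the $j$-th step, with $1\le j\le n$, and let $x_i=\phi_a^\pm(s+i\omega)$. For $1\le|i|\le k$, the point $s+i\omega$ lies in $(a_n,a_{n+1}]+\lfloor i\omega\rfloor$ by the choice of $\beta$. Hence
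\[
(1+2\eps)x_i=\lceil i\omega\rceil+\eps(x_{i+1}+x_{i-1}).
\]
Put $y_i=x_i+x_{-i}-1$, so that $|y_i|\le3$. Adding the equations for $i$ and $-i$ gives $y_i-\zeta y_{i-1}=\zeta(y_{i+1}-\zeta y_i)$ for $1\le i\le k$. Therefore $|y_1-\zeta y_0|\le6\zeta^k$. It follows that
\[
E[\phi_a^\pm](s)=V'(x_0)+\eps(y_0-y_1)=g(t_j^\pm)-\eps(y_1-\zeta y_0)
\]
has the sign $\pm$.

We can now apply Lemma \ref{embedding} to $\phi_a=T^\infty\phi_a^-$, with $q_j=t_j^+$ for $1\le j\le n$ and $q_{n+1}=\frac54$. It shows that $\cL_{1/10}$ contains the $n$-simplex $\{p\in\Delta_n:p_1+\dots+p_n\le\beta\}$. Since $n$ was arbitrary, $\cL_{1/10}$ has infinite dimension. For the same potential and small $\eps$, the space $\cL_\eps$ is a single point.
\end{example}

\end{document}
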